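\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\fm}{\mathfrak{m}}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Kos}{Kos}

\title[NC deformations and formal neighborhoods]{Non-commutative deformations and formal neighborhoods of non-contractible rational curves}
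\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
The Donovan-Wemyss conjecture, now a theorem, says that a flop of a smooth $3$-fold is determined by the non-commutative deformation algebra of the flopping curve.
We extend this statement to curves which cannot be contracted.
The algebra of a free rational curve determines its formal neighborhood in every dimension, apart from one explicit family of exceptions.
The same holds for a curve on a $3$-fold, Calabi-Yau or not, whose first obstruction to lying on a surface defines a negative bundle.
We also find the quadratic relations of the algebra for an arbitrary normal bundle.
\end{abstract}
\maketitle

\tableofcontents

14A22, 14B20, 14D15, 16S38.

\section{Introduction}

This paper asks how much of the geometry around a smooth rational curve $C$ on a smooth variety is remembered by the parameter algebra $A$ of the versal non-commutative (NC) deformation of $\cO_C$.
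We work over an algebraically closed field $k$ of characteristic $0$.

Donovan and Wemyss conjectured that $A$ determines the flop when $C$ is a flopping curve on a $3$-fold (\cite{DW}~Conjecture 1.4).
Kawamata \cite{Kaw} verified this for deformations of Laufer's flops.
The conjecture was proved by Jasso, Keller and Muro \cite{JKM}, building on \cite{August} and \cite{HK}, and again by Karmazyn, Lepri and Wemyss \cite{KLW}.
It underlies the classification of flops by Brown and Wemyss \cite{BW-class}.
These results concern the singularity obtained by contracting $C$.
For curves which do not contract, $A$ has been computed in many cases (\cite{Kaw-formal}, \cite{BW-def}), but we know of no reconstruction theorem.
We prove two, with the formal neighborhood $X$ of $C$ in place of the singularity.
We say that $X$ is {\em determined by} $A$ if every formal neighborhood of the same dimension with an isomorphic algebra is isomorphic to $X$.

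\vskip 1pc

The first result settles the question for free curves, that is, when the normal bundle $N$ is nef.
Let $r$ and $d$ be the rank and the degree of $N$.
Then {\em $X$ is determined by $A$, unless $d>0$ and}
\[
A\cong k[[t_1,\dots,t_{r-1}]]\langle\langle a_0,\dots,a_d\rangle\rangle
\]
(Theorem~\ref{free}).
The exception occurs exactly when $d>0$ and $X$ is fibered in surfaces, and such an $X$ is never determined by $A$.
By contrast, the commutative deformation ring of a free curve is a power series ring, which remembers only $r+d$.
As an application, two smooth rational curves in $\mathbf P^n$, $n\ge3$, are projectively equivalent if and only if their NC deformation algebras are isomorphic (Corollary~\ref{projective}).

\vskip 1pc

The second result concerns $3$-folds with $N\cong\cO_C(d)\oplus\cO_C(-e)$ and $d,e>0$.
This includes the $(1,-3)$-curves, to which all flops of length at least $2$ belong.
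The first obstruction to putting $C$ on a smooth surface with self-intersection $d$, if there is one, is a non-split extension
\[
0\to\cO_C(-jd)\to\cV\to\cO_C(e)\to0,\qquad j\ge2.
\]
We prove that {\em $X$ is determined by $A$ if $H^0(\cV)=0$} (Theorem~\ref{threefold}).
This holds for a general extension once $jd\ge e+2$, and there is no condition on the terms of higher order.

\vskip 1pc

Both proofs start from the quadratic relations of $A$, which we determine for every $N$ (Theorem~\ref{quadratic}).
This contains \cite{Kaw}~Theorem 3.1 and Proposition 3.2.
We then let the coordinates of $X$ act on the versal deformation.
They form a system of commuting operators, and we show that this system is rigid up to conjugation and change of coordinates (\S\S3--5).

\vskip 1pc

Finally we construct different neighborhoods with the same algebra (Proposition~\ref{examples}).
It follows that, if $N$ has a summand of positive degree, then all neighborhoods with normal bundle $N$ are determined by their algebras if and only if $N$ is nef with at least two positive summands (Corollary~\ref{bundles}).
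So the unrestricted extension of the conjecture is false, even for $(1,-3)$-curves.
We do not obtain a criterion for each individual non-free curve, and we do not reprove the case of flops.

\section{Quadratic relations for a smooth rational curve}

A {\em neighborhood} is a smooth formal $k$-scheme $X$ whose reduced subscheme is $C\cong\mathbf P^1$.
Let $I$ be the ideal of $C$, $N$ the normal bundle, and $V=H^0(N)^*$.
We cover $C$ by the standard charts $U_0,U_1$.
The letter $U$ denotes $U_0$, $U_1$ or $U_{01}=U_0\cap U_1$, with coordinate $x$ and ring of functions $k[U]$.
We write $\partial$ or a dot for $d/dx$.
Lifting a transition function, we fix an invertible sheaf $L$ on $X$ which restricts to $\theta=\cO_C(-1)$.
It identifies the deformations of $\cO_C$ with those of $\theta$.

An NC deformation over a local Artin $k$-algebra $B$ is a sheaf of $\cO_X$-$B$-bimodules, flat over $B$, with the given closed fiber.
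There is a versal one $\cU$ over a complete local algebra $(A,\fm)$, and $\fm/\fm^2=V$ (\cite{Kaw-multi}, \cite{Kaw-formal}).
We write $A=A(X)$.
The abelianization $A^{ab}$ is the completed local ring of the Hilbert scheme at $C$.

After lifting $x$ to $X$ and choosing a generator, we have $\cU(U)\cong A_U:=k[U]\hat\otimes A$.
Functions act by left multiplication through a $k[U]$-algebra homomorphism
\[
\rho:\cO_X(U)\to A_U.
\]
For $\varphi\in I$, the linear term of $\rho(\varphi)$ is the image of $\varphi$ under $N^*\to\cO_C\otimes V$.

Let $Q=\ker(V\otimes V\to\fm^2/\fm^3)$.
It is the image of the dual of the composition $m_2:\Ext^1(\cO_C,\cO_C)^{\otimes2}\to\Ext^2(\cO_C,\cO_C)$ (\cite{Kaw-formal}).
Kawamata proved that $m_2$ is symmetric if $N\cong\cO_C(1)\oplus\cO_C(-a)$ with $a>0$, and skew-symmetric if $H^1(N)=0$ (\cite{Kaw}~\S3).
In general the two types of relations occur side by side:

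\begin{Thm}\label{quadratic}
We have $Q=Q^+\oplus Q^-\subset S^2V\oplus\bigwedge^2V$, where $Q^+$ consists of the quadratic terms of the equations of the Hilbert scheme, and $Q^-$ is the image of the dual of $\bigwedge^2H^0(N)\to H^0(\bigwedge^2N)$.

In particular, $m_2$ is symmetric if and only if $N$ has at most one summand of degree $\ge0$, and it is skew-symmetric if and only if the Hilbert scheme has no equation of order $2$.
\end{Thm}

\begin{proof}
Let $\cN\subset\cO_C\otimes V$ be the image of $N^*$.
The values of the commutators of local sections of $\cN$ span $Q^-$.
Since $\rho(I)$ is commutative, $Q^-\subset Q$.
It remains to prove $Q\subset S^2V\oplus Q^-$, for then $Q$ splits, and abelianizing identifies its symmetric part.
Thus we have to lift the universal first order deformation to
\[
B=k\langle V\rangle/(S^2V,\ Q^-,\ V^{\otimes3}).
\]
In $\cO_C\otimes B$, linear elements anti-commute and $\cN\cdot\cN=0$.

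Split $T_X|_C\to N$ over $U_\alpha$, and let $s_\alpha\in T_X|_C\otimes V$ be the resulting lift of the universal section of $N$.
As a derivation, $s_\alpha$ takes values in $\cN$.
Hence $\rho_\alpha(\varphi)=\varphi|_C+s_\alpha(\varphi)$ defines an action of $\cO_X$ on $\cO_{U_\alpha}\otimes B$.
On $U_{01}$ we have $s_1-s_0=\xi\partial$ with $\xi\in\cN$.
Put $\lambda=\xi\partial+\frac12\dot\xi$.
For $g\in\cO_C$ and $\eta\in\cN$,
\[
[\lambda,g]=\xi\dot g\in\cN,\qquad
[\lambda,\eta]=\xi\dot\eta+\tfrac12(\dot\xi\eta-\eta\dot\xi)=\xi\dot\eta+\dot\xi\eta=\partial(\xi\eta)=0.
\]
Therefore $\exp(\lambda)$ conjugates $\rho_0$ to $\rho_1$, and it glues the two modules to the required deformation.
\end{proof}

\begin{Cor}\label{numbers}
Let $N_+$ be the sum of the summands of $N$ of degree $\ge0$.
Then $A$ determines the rank $r$ and the degree $d$ of $N_+$.
\end{Cor}

\begin{proof}
We have $\dim V=r+d$ and $\dim Q^-=h^0(\bigwedge^2N_+)=\binom r2+(r-1)d$.
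Hence $Q\cap\bigwedge^2V$ has codimension $\binom{d+1}2$ in $\bigwedge^2V$.
\end{proof}

\section{Versal deformations by universal extensions}

In \cite{Kaw}~Theorem 2.1, the versal deformation is obtained from a tilting bundle by removing the contribution of some summands, such as the structure sheaf.
We have no tilting bundle.
Instead we extend $L$ by copies of $\cO_X$ until all cohomology disappears.
This is an infinite version of the universal extensions of \cite{VdB}.

Let $\Lambda=k[[t_1,\dots,t_q]]$ with $q\ge0$, and $Z=C\times\operatorname{Spf}\Lambda$.
Let $\cO_X=F^0\supset F^1\supset\cdots$ be a multiplicative filtration by coherent ideals such that each $I^n$ contains some $F^w$, and put $\cR=\gr\cO_X$.
We call $F$ {\em negative} if $\cR_0=\cO_Z$ and, for $w>0$, $\cR_w$ is a vector bundle on $Z$ with $H^0(\cR_w|_C)=0$.
The index $w$ is called the weight.

Filtered $\cO_X$-modules are assumed to be complete, with coherent graded pieces in weights $\ge0$.
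We write $\langle w\rangle$ for the shift which raises weights by $w$.
A {\em filtered bundle} is locally a finite sum of modules $\cO_X\langle w\rangle$.
A filtered module $G$ is {\em acyclic} if $H^0(\gr_wG)=H^1(\gr_wG)=0$ for all $w$.
In this case the \v Cech complex of each $F^wG$ for $\{U_0,U_1\}$ is exact.
We use the same words for graded $\cR$-modules.

\begin{Lem}\label{extension}
Assume that $F$ is negative.
Let $E$ be a filtered bundle with $H^0(\gr_wE|_C)=0$ for all $w$.
There are filtered bundles $E=E^{-1}\subset E^0\subset E^1\subset\cdots$ with $E^w/E^{w-1}\cong\cO_X\langle w\rangle^{n_w}$ whose completed union $\tilde E$ is acyclic.
Every filtered homomorphism from $E$ to an acyclic module extends uniquely to $\tilde E$.
The same holds for graded $\cR$-modules, and the construction commutes with $\gr$.
\end{Lem}

\begin{proof}
Suppose that $H^0(\gr_vE^{w-1}|_C)=0$ for all $v$, and that $\gr_vE^{w-1}$ has no cohomology for $v<w$.
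By base change, $H^1(\gr_wE^{w-1})$ is a free $\Lambda$-module.
Lift a basis to \v Cech cocycles in $F^wE^{w-1}$, and let $E^w$ be the extension which they define.
Nothing changes in weights $<w$.
In weight $w$ the connecting homomorphism is bijective, so $\gr_wE^w$ has no cohomology.
In weight $v>w$ we have added copies of $\cR_{v-w}$, which has no sections on $C$.
So the induction continues.
The obstruction to extending a map into $G$ from $E^{w-1}$ to $E^w$, and the ambiguity in doing so, lie in copies of $H^1(F^wG)=0$ and $H^0(F^wG)=0$.
\end{proof}

\begin{Prop}\label{versal}
Assume that $F$ is negative.
Then $\cU=\tilde L$ is the versal NC deformation of $\theta$, and $A$ is its ring of filtered endomorphisms, acting on the right.
For the induced filtration on $A$, put $\bar A=\gr A$.
Then $\bar A_0=\Lambda$, each $\bar A_w$ is finite and free over $\Lambda$, and $\gr\cU=\cO_Z(-1)\otimes_\Lambda\bar A$.
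The map $\rho$ is filtered, and $\gr\rho$ embeds $\cR$ as a subbundle of $\cO_Z\otimes_\Lambda\bar A$.
\end{Prop}

\begin{proof}
Define $A$ as this endomorphism ring.
By Lemma~\ref{extension}, $F^wA=H^0(F^w\cU\otimes L^{-1})$.
The bundle $\gr_w\cU$ has no cohomology, so it is a sum of copies of $\cO_Z(-1)$.
Hence $\bar A_w=H^0(\gr_w\cU(1))$, which gives the description of $\gr\cU$.
It follows that a generator of $L$ identifies $\cU(U)$ with $A_U$, and that $\cU$ is a deformation of $\theta$ over $A$.
The map $\gr\rho$ is a twist of the inclusion $\gr L\subset\gr\cU$.

Let $G$ be a finite iterated extension of copies of $\theta$.
Then $G$ has a finite acyclic filtration.
Indeed, take $\theta\subset G$, and by induction filter $G/\theta$, with $F^n(G/\theta)=0$.
Choose $b$ with $F^b\cO_X\cdot G=0$.
Let $F^vG$ be the inverse image of $F^v(G/\theta)$ for $v\le n+b$, and $0$ for $v>n+b$.
Thus every map $L\to G$ extends to a continuous map $\cU\to G$.
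The extension is unique because $H^0(G)=0$.

If $G$ is a deformation over $B$, it follows that $\Hom(\cU,G)=H^0(G\otimes L^{-1})$ is an $A$-$B$-bimodule which is free of rank one over $B$.
A generator is the same as a homomorphism $A\to B$ together with an isomorphism $\cU\otimes_AB\cong G$.
Generators lift along surjections of base rings, and two generators give conjugate homomorphisms.
This proves versality, with bijectivity on tangent spaces.
\end{proof}

An acyclic graded $\cR$-module has the form $\cO_Z(-1)\otimes_\Lambda M$, and $\gr\cU$ corepresents the functor which sends it to $M_0$.
Consequently:
\begin{equation}\label{recognize}
\parbox{0.85\textwidth}{if $\cR$-module structures on $\cO_Z(-1)\otimes_\Lambda M$ are the same as module structures on $M$ over a graded $\Lambda$-algebra $B$, then $\bar A=B$.}
\end{equation}
Thus $\bar A$ is a graded analogue of the Clifford algebra of a finite morphism \cite{KL}.

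\section{Commuting elements of a graded deformation algebra}

In this section $C$ is the projective line over an algebraically closed field $K\supset k$.
Let $d,j\ge1$ and $e\ge0$.
Let $\cR$ be the graded $\cO_C$-algebra which is a polynomial ring in $y,z$ on each chart, with weights $1,j$ and gluing
\begin{equation}\label{gluing}
y_1=x^{-d}y_0,\qquad z_1=x^e(z_0+f(x)y_0^j).
\end{equation}
The elements $y^j,z$ span an extension $\cV=\cR_j$ of $\cO_C(e)$ by $\cO_C(-jd)$.
{\em We assume that $H^0(\cV)=0$.}
Since
\begin{equation}\label{pieces}
\cR_{lj+i}=S^l\cV\otimes\cO_C(-id)\qquad(0\le i<j),
\end{equation}
we have $H^0(\cR_w)=0$ for $w>0$.
The graded construction of \S3, with $\Lambda=K$, gives $\bar A$, the module $G=\widetilde{\cR(-1)}=\theta\otimes\bar A$, and the embedding $\cR\subset\cO_C\otimes\bar A$.
We regard $y,z$ as $\bar A$-valued functions of $x$.
Each closed point $c\in C$ gives a polynomial subalgebra $R_c=K[y(c),z(c)]\subset\bar A$.

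\begin{Prop}\label{commuting}
Fix $c$, put $R=R_c$, and write $y,z,\dot y,\dot z$ for the values at $c$.

(1) If $u\in\bar A$ and $\varphi\in R$ satisfy $[y,u]+\varphi\dot y\in R$, then $\varphi=0$ and $u\in R$.

(2) If $\eta,\zeta\in\bar A$ satisfy $[y,\zeta]=[z,\eta]$, then there are $u\in\bar A$ and $\varphi\in R$ such that
$\eta\equiv[y,u]+\varphi\dot y$ and $\zeta\equiv[z,u]+\varphi\dot z$ modulo $R$.
\end{Prop}

\begin{proof}
Identify $\theta$ with $\cO_C(-c)$, and put
\[
\cP=G+\cR=\{s\in\cO_C\otimes\bar A\mid s(c)\in R\}.
\]
This is an $\cR$-$R$-bimodule.
Since $G$ is acyclic, $H^0(\cP)=R$ and $H^1(\cP)=0$.
Since $\cP/\cR=G/\cR(-1)$, the module $\cP$ is a union of iterated extensions of shifts of $\cR$.
Hence it is locally free over $\cR$, and $\cP/\cR_{>0}\cP=\cO_C\otimes W$ for a graded right $R$-module $W$.

We claim that $W$ is free.
Let $\Kos$ denote the Koszul complex for right multiplication by $y,z$, in degrees $-2,-1,0$.
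The hypercohomology of $\Kos(\cP)$ is $K$, in degree $0$.
Suppose that $\Kos(W)$ has cohomology in a negative degree, and let $w$ be the least weight in which this happens.
The weight $w$ part of $\cR_{>0}\Kos(\cP)$ is filtered with quotients $\cR_v\otimes\Kos(W)_{w-v}$ for $v>0$.
These have hypercohomology only in degree $1$.
So in negative degrees the hypercohomology of $\Kos(\cP)_w$ surjects onto the cohomology of $\Kos(W)_w$, a contradiction.

The fiber $P=\cP/(x-c)\cP$ is a graded $R$-bimodule.
It is free on the left, and $K\otimes_RP=W$ is free on the right.
Therefore $P$ is free over $R\otimes_KR$.
Multiplication by $x-c$ and evaluation at $c$ give an exact sequence of bimodules
\[
0\to\bar A/R\to P\to R\to0.
\]
Let $p_0\in P$ be the class of $1$.
Then $P=\bar A/R\oplus Rp_0$ as a left module, and $[y,p_0]=\dot y$, $[z,p_0]=\dot z$ in $\bar A/R$.
The operators $\ad y,\ad z$ form a regular sequence on $P$.
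The injectivity of $\ad y$ is (1), and the exactness of their Koszul complex in the middle is (2).
\end{proof}

The next proposition will let us recognize $C$ inside the algebra.

\begin{Prop}\label{centralizer}
Suppose that $\ell\in\bar A_1$ lies in no $R_c$.
Then right multiplication by $\ell$ is injective, and the centralizer of $\ell$ is $K[\ell]$.
\end{Prop}

\begin{proof}
If $d=1$ and $j\ge2$, then $\dim\bar A_1=2$ and the lines $Ky(c)$ cover $\bar A_1$.
So this case does not occur.

Let $0\to\cR(-1)\to E^1\to\cR\langle1\rangle^n\to0$ be the first step in the construction of $G$.
The element $\ell$ gives a map $\cR(-1)\langle1\rangle\to E^1$, with cokernel $E'$, say.
By assumption the induced map $\theta\to\cO_C^n$ vanishes nowhere, so its cokernel is $\cO_C(1)\oplus\cO_C^{n-2}$.
Thus $E'$ contains a graded bundle $M$ with $E'/M\cong\cR\langle1\rangle^{n-2}$ and
\[
0\to\cR(-1)\to M\to\cR(1)\langle1\rangle\to0.
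\]
Let $\epsilon\in H^1(\cR_1(-2))$ be the extension class.

We show that $H^0(M)=0$.
We have $M_0=\theta$ and $M_1\subset\theta\otimes(\bar A_1/K\ell)$.
So there are no sections of weight $\le1$, and $\epsilon\ne0$.
For $v>0$, a non-zero $\sigma\in H^0(\cR_v(1))$ spans a direct summand $\cO_C(-1)$ of $\cR_v$.
By (\ref{pieces}) this forces $v=j$.
The bundle $\cR_{j+1}$ is $\cV\otimes\cR_1$ if $j\ge2$ and $S^2\cV$ if $j=1$.
In both cases $\sigma:\cR_1(-1)\to\cR_{j+1}$ is a split injection.
Hence $\sigma\epsilon\ne0$, and $\sigma$ does not lift to $M$.

So $\tilde M$ is defined.
The modules $\tilde M$, $M$, $E'$ and $G/G\ell$ corepresent the same functor on acyclic modules.
The first and the last are acyclic, hence
\[
\tilde M\cong G/G\ell=\theta\otimes(\bar A/\bar A\ell).
\]
For a graded module $E$, let $\rk E$ and $\chi E\in\mathbf Z[[s]]$ be the generating series of the ranks and of the Euler characteristics of its pieces.
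From $\chi\tilde E=0$ we get $\rk\tilde E=\rk E-\chi E\cdot\rk\cR/\chi\cR$.
The right hand side is additive in $E$ and vanishes on shifts of $\cR$.
Therefore $\rk\tilde M=(1-s)\rk G$, which means that right multiplication by $\ell$ is injective.

Next we show that $\tilde M$ has no non-zero endomorphism $\psi$ of positive weight.
The bundle $M$ is self-dual up to a shift, so it has no non-zero map to a shift of $\cR$.
Hence $\psi$ preserves $M$, and it is determined by its restriction to $M$.
Regard $M$ as a bundle of rank $2$ on $\operatorname{Spec}_C\cR$.
This is a smooth variety whose global functions are constant and whose line bundles are the $\cR(m)$.
The trace and the determinant of $\psi$ vanish, so $\psi^2=0$.
If $\psi\ne0$, then its kernel is reflexive of rank one, say $\cR(m)$, and $m<0$ because $H^0(M)=0$.
The double dual of $M/\ker\psi$ is $\cR(-m)$.
So $\psi$ gives a non-zero section of $\cR(2m)$, which is impossible.

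Finally, let $u$ be homogeneous of positive weight and commute with $\ell$.
Right multiplication by $u$ is an endomorphism of $G/G\ell$, hence zero.
So $u=u_1\ell$.
Then $[\ell,u_1]\ell=0$, so $u_1$ commutes with $\ell$.
We conclude by induction on the weight.
\end{proof}

\section{Reconstruction from commuting operators}

Let $X$ have a negative filtration.
The ring of continuous $A$-linear endomorphisms of $\cU(U)=A_U$ is
\[
\cD=\End_k(k[U])\hat\otimes A,
\]
and we filter it through $A$.
By Proposition~\ref{versal}, $\cO_X(U)$ is a subring with the induced filtration.
We write $\cR$ for $\cR(U)$ and $\cA=\gr A_U$, so that $\cR\subset\cA\subset\gr\cD$.
The kernel of $\ad x$ on $\gr\cD$ is $\cA$.
Moreover $\ad x$ is surjective, since an equation $[u,x]=\xi$ can be solved recursively on the powers of $x$.

Let $j\ge1$.
We assume that, on $U_0$ and on $U_1$, the filtration is given by coordinates $x,y,z_1,\dots,z_{r-1}$ of $X$, where $x$ lifts the coordinate on $Z$, $y$ has weight $1$, and the $z_i$ have weight $0$ or $j$.
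We also assume that $[z_i,F^w\cD]\subset F^{w+j}\cD$, and we let $\nabla_i$ be the induced derivation of $\gr\cD$ of weight $j$.
Consider the following conditions, for each $U$.

\begin{itemize}
\item[(a)] If $u\in\cA+\cR\partial$ and $[y,u]\in\cR$, then $u\in\cR$.
\item[(b)] If $\eta\in\cA$ and $\nabla_i\eta\in[y,\cA]$ for all $i$, then $\eta\in\cR+[y,\cA+\cR\partial]$.
\end{itemize}

\begin{Prop}\label{rigidity}
Assume (a) and (b).
Let $X'$ be another neighborhood of $C$, with a deformation $\cU'$ of $\theta$ over $A$.
Suppose that on $U_0$ and on $U_1$ there are coordinates $x',y',z'_1,\dots,z'_{r-1}$ of $X'$ and trivializations of $\cU'$ such that, in $\cD$,
\[
x'=x,\qquad y'\equiv y\bmod F^2,\qquad z'_i\equiv z_i\bmod F^{j+1}.
\]
Suppose also that the two coordinates $x'$ act on $\cU'/\cU'F^1A$ as inverses of each other over $U_{01}$.
Then $X\cong X'$.
\end{Prop}

\begin{proof}
We first work on $U_0$ or $U_1$.
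We show by induction on $n\ge1$ that, after conjugating $x',y',z'_i$ by an element of $1+F^1\cD$, we can write
\[
x'=\tilde x+\xi,\qquad y'=\tilde y+\eta,\qquad z'_i=\tilde z_i+\zeta_i
\]
with $\xi\in F^n$, $\eta\in F^{n+1}$ and $\zeta_i\in F^{n+j}$.
Here $\tilde x,\tilde y,\tilde z_i\in\cO_X(U)$ are congruent to $x,y,z_i$ modulo $F^1,F^2,F^{j+1}$ respectively.
The case $n=1$ is the assumption.
Conjugation by $1+F^n\cD$ preserves these estimates.
Denote by bars the classes of $\xi,\eta,\zeta_i$ in weights $n,n+1,n+j$.
Since both systems of operators commute, we have
\begin{equation}\label{cocycle}
[x,\bar\eta]=[y,\bar\xi],\qquad[x,\bar\zeta_i]=\nabla_i\bar\xi,\qquad[y,\bar\zeta_i]=\nabla_i\bar\eta.
\end{equation}

As $\ad x$ is surjective, a conjugation by $1+F^n\cD$ makes $\bar\xi=0$.
Then $\bar\eta,\bar\zeta_i\in\cA$ by (\ref{cocycle}).
By (b) there is $u\in\cA+\cR\partial$ of weight $n$ with $\bar\eta-[y,u]\in\cR$.
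We conjugate by $1$ plus a lift of $u$.
Since $[u,x]\in\cR$, we now have $\bar\xi,\bar\eta\in\cR$, and we absorb them into $\tilde x,\tilde y$.
By (\ref{cocycle}) the new $\bar\zeta_i$ commute with $x$ and $y$.
So they lie in $\cR$ by (a), and we absorb them into $\tilde z_i$.
This completes the induction.

The process converges, and the limits $\tilde x,\tilde y,\tilde z_i$ are coordinates of $X$.
We obtain isomorphisms $\sigma_\alpha:\cO_{X'}|_{U_\alpha}\to\cO_X|_{U_\alpha}$, together with isomorphisms $g_\alpha:\cU'|_{U_\alpha}\to\cU|_{U_\alpha}$ which are $A$-linear and $\sigma_\alpha$-semilinear.

On $U_{01}$, the element $h=g_0g_1^{-1}\in\cD$ normalizes $\cO_X(U_{01})$ and induces $\sigma_0\sigma_1^{-1}$ on it.
Modulo $F^1$ it commutes with $x$, so it is a unit of $\cO_Z(U_{01})$ there.
Dividing by a unit of $\cO_X(U_{01})$, we may assume that $h\in1+F^n\cD$ with $n\ge1$.
Let $u$ be the class of $h-1$ in weight $n$.
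Then $[u,x]\in\cR$, so $u\in\cA+\cR\partial$.
Also $[u,y]\in\cR$, so $u\in\cR$ by (a).
Dividing by another unit, we increase $n$.
In the limit $h\in\cO_X(U_{01})$, and therefore $\sigma_0=\sigma_1$.
\end{proof}

\section{Free rational curves}

Let $N$ be nef, of rank $r$ and degree $d$.
We say that $X$ is {\em fibered in surfaces} if there is a smooth morphism $X\to\operatorname{Spf}k[[t_1,\dots,t_{r-1}]]$.
This forces $N\cong\cO_C(d)\oplus\cO_C^{r-1}$.

\begin{Thm}\label{free}
(1) If $d=0$, or if $X$ is not fibered in surfaces, then $X$ is determined by $A$.

(2) Let $d>0$.
Then $X$ is fibered in surfaces if and only if
$A\cong k[[t_1,\dots,t_{r-1}]]\langle\langle a_0,\dots,a_d\rangle\rangle$.
In this case $X$ is not determined by $A$.
\end{Thm}

\begin{proof}
Let $X'$ be a neighborhood of the same dimension, and fix an identification $A(X')=A$.
By Corollary~\ref{numbers}, its normal bundle $N'$ is nef of rank $r$ and degree $d$.
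If $d=0$, then the universal family of curves $C\times\operatorname{Spf}k[[t_1,\dots,t_r]]$ maps isomorphically onto $X$, and likewise for $X'$.
So we assume $d>0$.

\vskip 1pc

{\em Step 1: the filtration.}
Let $H\subset V^*$ be a general subspace of dimension $r-1$.
Then $H\otimes\cO_C$ is a subbundle of $N$ with quotient $\cO_C(d)$, and similarly for $N'$.
As $A^{ab}$ is regular, there is a surjection $\pi:A\to\Lambda=k[[t_1,\dots,t_{r-1}]]$ with tangent space $H$.
The corresponding family of curves $Z\cong C\times\operatorname{Spf}\Lambda$ embeds in $X$ as a smooth divisor.
The powers of its ideal form a negative filtration, with $\cR_w=\cO_Z(-wd)$.
By (\ref{recognize}),
\[
\bar A=\Lambda\langle a_0,\dots,a_d\rangle,\qquad y=a_0+a_1x+\dots+a_dx^d\ \text{ on }U_0,
\]
where $y$ is a local equation of $Z$.
The map $A\to\bar A_0$ classifies $\cO_Z(-1)$, so it is $\pi$.
Hence $F^wA$ is the closure of $(\ker\pi)^w$.
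In particular $X'$, with its divisor $Z'$, gives the same filtration on $A$.

\vskip 1pc

{\em Step 2: derivations.}
Let $j\le\infty$ be the supremum of the $n$ such that all $t_i\in H^0(\cO_Z)$ lift to $H^0(\cO_X/F^n)$.
The lifts are unique.
If $j=\infty$, then $X$ is fibered in surfaces.
Conversely, the differential of a fibration is injective on $H$, because every section of $\cO_C(d)$ has a zero.
So the fibration restricts to the projection of $Z$, up to an automorphism of $\Lambda$, and $j=\infty$.
In this case the $t_i$ act on $\cU$ as central elements $\tau_i\in A$, and $A\cong\Lambda\langle\langle a_0,\dots,a_d\rangle\rangle$ by Step 1.

Let $j<\infty$.
Lift $t_i\in H^0(\cO_X/F^j)$ to functions $z_{i,\alpha}$ on $U_\alpha$.
We may arrange that
\[
z_{i,1}-z_{i,0}\equiv f_iy^j\bmod F^{j+1},\qquad f_i\in\Lambda[x,x^{-1}].
\]
The classes $[f_i]\in H^1(\cO_Z(-jd))$ are not all zero, say $[f_1]\ne0$.
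Multiplication by $t_i$ on $\cU/F^j\cU$ is given by an element of $A/F^jA$, which we lift to $\tau_i\in A$.
Then
\[
\rho(z_{i,\alpha})=\tau_i+b_{i,\alpha},\qquad b_{i,\alpha}\in F^jA_{U_\alpha}.
\]
The classes $\bar b_{i,\alpha}$ in weight $j$ satisfy $\bar b_{i,1}-\bar b_{i,0}=f_iy^j$, so they are Laurent polynomials in $x$.
We drop $\alpha$ when the chart is fixed.

The $\rho(z_i)$ and $\rho(y)$ commute, and $\Lambda$ is central in $\bar A$.
Hence $[\tau_i,\tau_l]$ and $[\tau_i,\rho(y)]$ lie in $F^{j+1}$.
Now $F^wA$ is the closed span of those words in the $\tau_l$ and the values of $\rho(y)$ which have at least $w$ letters of the second kind.
So $\ad\tau_i$ raises the filtration by $j$, and so does $\ad z_i$ on $\cD$.
Let $\delta_i$ be the derivation of $\bar A$ induced by $\ad\tau_i$.
It is $\Lambda$-linear, and
\begin{equation}\label{Lax}
\nabla_i=\delta_i+\ad\bar b_i,\qquad\delta_iy+[\bar b_i,y]=0.
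\end{equation}
(This is a Lax equation, of the kind familiar from spectral curves \cite{Beauville}.)

Let $K\supset\Lambda$ be an algebraically closed field.
Consider the algebra (\ref{gluing}) over $K$ with $e=0$ and $f=f_1$.
Here $\cV$ is a non-split extension of $\cO_C$ by $\cO_C(-jd)$, so \S4 applies.
An action of this algebra on $\theta\otimes M$ consists of operators $a_0,\dots,a_d$ giving $y$, and a constant operator $\tau$ such that $z=\tau+\bar b_1$ commutes with $y$.
By (\ref{recognize}) and (\ref{Lax}), the algebra of \S4 is the Ore extension
\[
B=K\langle a_0,\dots,a_d\rangle[\tau;\delta_1],\qquad R_c=K[y(c),\tau+\bar b_1(c)].
\]

\vskip 1pc

{\em Step 3: conditions (a) and (b).}
The algebra $\cA$ is free over $\cO_Z(U)$ on $y,\dot y,\dots,y^{(d)}$.
So $\cA/\cR$ is a free module over $\cR\otimes_{\cO_Z(U)}\cR$, with $\dot y$ as a member of a basis.
This gives (a).
It also shows that $\cA/(\cR+\cR\dot y+[y,\cA])$ is free over $\cO_Z(U)$.
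So we may check (b) after extending scalars to an algebraic closure $K$ of the fraction field of $\cO_Z(U)$.
Apply Proposition~\ref{commuting}(2) to $B$ at the $K$-point $c=x$.
If $\nabla_1\eta\in[y,\cA]$, we get $\eta\in R_c+R_c\dot y+[y,B]$.
The decomposition $B=\bigoplus_lz^lK\langle a_0,\dots,a_d\rangle$ is preserved by $\ad y$, and projecting to $l=0$ gives (b).

\vskip 1pc

{\em Step 4: comparison with $X'$.}
Define $j',\tau'_i,b'_i$ for $X'$ in the same way.
We claim that $j=j'$.
By symmetry we may assume $j\le j'$ and $j<\infty$.
We have $\tau_i-\tau'_i\in F^1A$, and its adjoint action raises the filtration by $j$.
A leading term of weight $<j$ would be central in $\bar A$, whose center is $\Lambda$ because $d>0$.
So $\tau_i-\tau'_i\in F^jA$, and we may choose $\tau_i=\tau'_i$.
If $j'>j$, then $\delta_1=0$.
By (\ref{Lax}) and (a), both $\bar b_{1,\alpha}$ then lie in $\cR_j$, contradicting $[f_1]\ne0$.
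This proves the claim.
Taking for $X'$ the completed total space of $\cO_C(d)\oplus\cO_C^{r-1}$, we obtain the equivalence in (2).
The last assertion of (2) follows from Proposition~\ref{examples}(1).

Now let $j=j'<\infty$ and $\tau_i=\tau'_i$.
The functions $y,y'$ embed $Z,Z'$ as rational normal curves over $\Lambda$ in the projective space of lines in $\bar A_1$.
Let $c'$ be a geometric point of the generic fiber of $Z'$.
By (\ref{Lax}) for $X'$, the element $y'(c')$ commutes with $\tau+\bar b'_1(c')$ in $B$.
By Proposition~\ref{centralizer} it lies in some $R_c$, so it is proportional to $y(c)$.
Thus the two curves have the same generic fiber, and they coincide by flatness.

We use this to identify $Z'$ with $Z$, and choose the charts and coordinates of $X'$ accordingly.
Then $x'=x$ and $y'\equiv y\bmod F^2$.
By (\ref{Lax}), $\bar b'_i-\bar b_i$ commutes with $y$, so it lies in $\cR_j$.
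Changing $z'_i$ by a multiple of $y'^j$, we get $z'_i\equiv z_i\bmod F^{j+1}$.
Proposition~\ref{rigidity} gives $X\cong X'$.
\end{proof}

\begin{Cor}\label{projective}
Two smooth rational curves $C,C'\subset\mathbf P^n$, $n\ge3$, are projectively equivalent if and only if their NC deformation algebras are isomorphic.
\end{Cor}

\begin{proof}
Suppose that the algebras are isomorphic.
The normal bundles are ample of rank $\ge2$, so the formal neighborhoods $X,X'$ are isomorphic by Theorem~\ref{free}.
The rest is a classical argument (cf. \cite{Gieseker}).
By \cite{HM}~Theorem 3.3, the field of formal rational functions along a connected positive dimensional subvariety of $\mathbf P^n$ is $k(\mathbf P^n)$.
So we obtain a birational self-map of $\mathbf P^n$.
By faithful flatness, $\cO_{\mathbf P^n,p}=k(\mathbf P^n)\cap\cO_{X,p}$ for $p\in C$.
Hence the map is an isomorphism between Zariski neighborhoods, and it sends $C$ to $C'$.
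Their complements contain no hypersurface, since every hypersurface meets every curve.
Therefore the map is linear.
The converse is clear.
\end{proof}

\begin{Rem}
For $N\cong\cO_C(1)^2$, Theorem~\ref{free} is close in spirit to Penrose's reconstruction of a twistor space from the conformal structure on its space of lines \cite{Penrose}.
Indeed $Q^-$ is then one of the two halves of the space of $2$-forms.
\end{Rem}

\section{Rational curves on $3$-folds}

Let $N\cong\cO_C(d)\oplus\cO_C(-e)$ with $d,e>0$.
For $n\ge2$ we look for an ideal $J_n$ which is locally of the form $(z)+I^n$, where $z$ generates $\cO_C(e)\subset I/I^2$.
There is a unique $J_2$.
Given $J_n$, the ideals $J_{n+1}\subset J_n$ correspond to the splittings of
\begin{equation}\label{obstruction}
0\to\cO_C(-nd)\to J_n/IJ_n\to\cO_C(e)\to0,
\end{equation}
and there is at most one splitting.
Let $j\le\infty$ be the supremum of the $n$ for which $J_n$ exists.
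If $j<\infty$, we call the non-split extension $\cV=J_j/IJ_j$ the {\em obstruction bundle}.

\begin{Thm}\label{threefold}
If $j<\infty$ and $H^0(\cV)=0$, then $X$ is determined by $A$.
\end{Thm}

We say that $A$ is {\em free modulo} $\fm^n$ if $A/\fm^n\cong k\langle V\rangle/(V)^n$.

\begin{Lem}\label{order}
(1) If $J_n$ exists, then $A$ is free modulo $\fm^n$.
If moreover $e=1$, then it is free modulo $\fm^{n+1}$.

(2) If $e\ge2$ and $j<\infty$, then $A$ is not free modulo $\fm^{j+1}$, and $A^{ab}$ is not regular.
\end{Lem}

\begin{proof}
(1) By lifting the gluing of the two charts, we see that $J_n$ defines the $(n-1)$-th infinitesimal neighborhood of $C$ in a smooth formal surface.
On this surface $\Ext^2(\theta,\theta)=H^1(\cO_C(d))=0$.
So we get a deformation over $k\langle V\rangle/(V)^n$ which is universal to first order.
It is killed by the $n$-th power of the ideal of $C$, so it is a deformation on $X$.
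It lifts one step further on each chart, with $z$ acting as zero.
If $e=1$, then $H^1(N)=0$, so $\Ext^2_X(\theta,\theta)$ injects into $H^0(\mathcal Ext^2_X(\theta,\theta))$.
Hence it lifts globally.

(2) Otherwise every $s\in H^0(\cO_C(d))$ extends to a deformation of $C$ over $k[\varepsilon]/(\varepsilon^{j+1})$.
The pull-back of $J_j$ lies in $(\varepsilon^j)$, for a leading term of lower order would give a non-zero map $\cO_C(e)\to\cO_C$.
So $s^j:\cO_C(-jd)\to\cO_C$ extends to $\cV$.
This means that $s^j$ kills the class $f\in H^1(\cO_C(-jd-e))$ of (\ref{obstruction}).
The products of the $s^j$ with $H^0(\cO_C(e-2))$ span $H^0(\cO_C(jd+e-2))$.
Hence $f=0$ by Serre duality, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{threefold}]
Put $F^w=\sum_{a+jb\ge w}I^aJ_j^b$.
This is the filtration given by coordinates $x,y,z$ of weights $0,1,j$ with $J_j=(z,y^j)$.
Its graded algebra has the form (\ref{gluing}), so it is negative, with $\Lambda=k$.
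We have $F^1A=\fm$, and $F^2A=\fm^2$ because $\dim\bar A_1=d+1$.

Condition (a) of \S5 follows pointwise from Proposition~\ref{commuting}(1).
For (b), consider the complex $\cR^3\oplus\cA\to\cA^2\to\cA$ given by
\[
\begin{split}
(\alpha,\beta,\varphi,u)&\mapsto(\alpha+\varphi\dot y+[y,u],\ \beta+\varphi\dot z+[z,u]),\\
(\eta,\zeta)&\mapsto[y,\zeta]-[z,\eta].
\end{split}
\]
In each weight it consists of finite free $k[U]$-modules.
It is exact on every closed fiber by Proposition~\ref{commuting}(2), hence exact.
This gives (b).

Let $X'$ be a $3$-dimensional neighborhood of a curve $C'$ with $A(X')=A$.
By Corollary~\ref{numbers}, $N'\cong\cO(d)\oplus\cO(-e')$ with $e'>0$.
Let $j'$ be its invariant.
We claim that $j'\le j$.
If $j'>j$, then $A$ is free modulo $\fm^{j+1}$, so $e=1$, by Lemma~\ref{order}.
Then $H^1(N)=0$ and $A^{ab}$ is regular, so $e'=1$ or $j'=\infty$.
In either case $A$ is free modulo $\fm^{j+2}$.
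In a free algebra, a generator commutes only with the polynomials in it.
So $[\rho(y),\rho(z)]=0$ implies that $\rho(z)\in k[U][\rho(y)]$ modulo $\fm^{j+1}\subset F^{j+1}$.
This contradicts the injectivity of $\gr\rho$.

On each chart of $X'$, take coordinates $x',y',z'$ such that $z'$ generates $\cO(e')\subset N'^*$.
Then $\rho'(z')\in F^2$.
The linear term of $\rho'(y')$, again written $y'$, embeds $C'$ as a rational normal curve in the projective space of lines in $V$.
In the same way $y$ embeds $C$.
By Proposition~\ref{centralizer}, no non-zero element of $\bar A_1$ is nilpotent.
So the powers $y'^w\in\cO_{C'}\otimes\bar A_w$ vanish nowhere.
We deduce:
\begin{equation}\label{both}
\text{if $\rho'(z')\in F^n$ on both charts, then $(z')+I'^n$ is an ideal $J'_n$.}
\end{equation}
Indeed, write $z'_1=uz'_0+h(x',y')$ on the intersection.
Then $\rho'(h)\in F^n$, so $y'^n$ divides $h$.

The leading term of $\rho'(z')$ commutes with $y'$.
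Whenever it is generically proportional to $y'^w$, it equals $g(x')y'^w$ with $g$ regular, and we can remove it by changing $z'$.
If the two rational normal curves were different, this would always be possible by Proposition~\ref{centralizer}.
Then $j'=\infty$ by (\ref{both}), which is false.
So the curves coincide.
We identify them, and choose coordinates with $x'=x$ and $y'\equiv y\bmod F^2$.

Now the leading term of $\rho'(z')$ lies in $\cR$ by (a).
Since $\cR_w$ is spanned by $y^w$ for $w<j$, we can arrange that $\rho'(z')\in F^j$ on both charts.
By (\ref{both}), $j'=j$.
Taking terms of weight $j$ defines a homomorphism $\cV'\to\cR_j=\cV$ which is the identity on $\cO_C(-jd)$.
The induced map $\cO_C(e')\to\cO_C(e)$ is non-zero, because $\cV'$ is a non-split extension.
Hence $e'\le e$ and $\cV'\subset\cV$.
In particular $H^0(\cV')=0$, so we may interchange $X$ and $X'$ to get $e'=e$.
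Thus $\cV'=\cV$, and we can choose $z'\equiv z\bmod F^{j+1}$.
Proposition~\ref{rigidity} gives $X\cong X'$.
\end{proof}

\begin{Rem}
The condition $H^0(\cV)=0$ is open in the extension class, and it can be satisfied exactly when $jd\ge e+2$.
In that range it holds for the gluing
\[
x_1=x^{-1},\qquad y_1=x^{-d}y,\qquad z_1=x^ez+x^{-1}y^j,
\]
since $x^{-e-1},\dots,x^{-1}$ are independent in $H^1(\cO_C(-jd))$.
Arbitrary terms of higher weight may be added to all three formulas.
(The deformation theory of gluings of this shape is studied in \cite{Katz} and \cite{BW-def}.)

When $(K_X,C)=0$ we have $e=d+2$.
The theorem then covers $(1,-3)$-curves with $j\ge5$ and a general obstruction class.
For $d\ge4$ it covers all $(d,-d-2)$-curves whose gluing has general quadratic terms.
None of these curves can be contracted, because $H^0(\cO_X)=k$.
\end{Rem}

\section{Example: different neighborhoods with the same algebra}

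\begin{Prop}\label{examples}
In each of the following cases there are two non-isomorphic neighborhoods with the given data and with isomorphic NC deformation algebras.

(1) $N\cong\cO_C(d)\oplus\cO_C^{r-1}$ with $d>0$, and the neighborhoods are fibered in surfaces.

(2) $N$ is any bundle with a positive and a negative summand.

(3) $N\cong\cO_C(d)\oplus\cO_C(-e)$ as in \S7, and the obstruction bundle is a given non-split extension with $\cV\cong\cO_C(\alpha)\oplus\cO_C(-\beta)$, $\alpha,\beta>0$.
\end{Prop}

\begin{proof}
Let $Y=\operatorname{Spec}_C\cR$, where $\cR$ is the symmetric algebra of $N^*$ in (1) and (2), and is given by (\ref{gluing}) in (3).
Let $\xi$ be a vector field over $U_{01}$, homogeneous of weight $n>0$, whose class in $H^1(T_Y)$ is non-zero.
Let $X_0$ be the completion of $Y$ along $C$, and let $X_\xi$ be obtained by composing its gluing with $\exp(\xi)$.
Both have associated graded algebra $\cR$ for a filtration which is intrinsic: the $I$-adic one in (1) and (2), and that of \S7 in (3).

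If they were isomorphic, the Euler field $v$ of $X_0$ would give vector fields $v+\sum_{i>0}v_{\alpha,i}$ on the two charts, with $v_{\alpha,i}$ of weight $i$, which are related by $\exp(\ad\xi)$.
In weight $n$ this says that $[\xi,v]=-n\xi$ is a coboundary.
Therefore $X_\xi\not\cong X_0$.
It remains to choose $\xi$ so that the algebra does not change.

In (1) and (2), take linear fiber coordinates $y_1,\dots,y_r$, with $y_1$ belonging to a summand of degree $d>0$.
Put $\xi_i=x^{-1}y_1^3y_i\,\partial/\partial y_i$.
The part of $T_Y$ with the multi-degree of $\xi_i$ is an extension of $\cO_C(2-3d)$ by $\cO_C(-3d)^r$.
As the former has no sections, the class of $\xi_i$ is non-zero.

(1) Take $\xi=\xi_1$.
Then $y_2,\dots,y_r$ remain global functions, and Step 2 of the proof of Theorem~\ref{free} gives the same algebra for both neighborhoods.

(2) Suppose that a Cartier divisor $S\supset C$ has $(S,C)<0$.
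For any deformation $G$ of $\theta$, the multiplication $G(-S)\to G$ is zero, because $\Hom(\theta(-S),\theta)=0$.
So $G$ is an $\cO_S$-module, and the algebra depends only on $S$.
Take $\xi=\xi_i$, where $y_i$ belongs to a negative summand.
Then $S=\{y_i=0\}$ is such a divisor, and it is unchanged by the regluing.

(3) Let $S\subset Y$ be the divisor defined by $\cO_C(\alpha)\subset\cR_j$, so that $(S,C)=-\alpha$.
By (\ref{pieces}), the part of $\cO_S$ of weight $lj+i$ is $\cO_C(-l\beta-id)$, and these degrees tend to $-\infty$.
So in a large weight $n$ we have $H^0(T_Y|_S)=0$ and $H^1(T_Y(-S)|_S)\ne0$.
In this weight $H^1(T_Y(-S))$ is therefore non-zero and injects into $H^1(T_Y)$.
Take $\xi$ representing a non-zero class in it.
Then $S$ is unchanged by the regluing, and we conclude as in (2).
\end{proof}

Combining this with Theorem~\ref{free}, we obtain:

\begin{Cor}\label{bundles}
Let $N$ be a bundle on $\mathbf P^1$ with a summand of positive degree.
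Every neighborhood with normal bundle $N$ is determined by its NC deformation algebra if and only if $N$ is nef and has at least two summands of positive degree.
\end{Cor}

\begin{Rem}
For $3$-folds with $\deg\cV<0$, Theorem~\ref{threefold} and Proposition~\ref{examples}(3) decide whether all neighborhoods with obstruction bundle $\cV$ are determined by their algebras, except when $\cV$ has a trivial summand.
We leave this case open, and also the case of a nef $\cV$ for curves which do not flop.
\end{Rem}

\end{document}
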